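# "Metric-affine-like" Yang–Mills theory at the quantum level: infinitely many counterterms and a classification of renormalizable actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the question of whether the "metric-affine-like" generalization of Yang–Mills theory (mal-YM) is renormalizable. We compute its one-loop divergences on an arbitrary Yang–Mills solution. They contain a term $F^4/M^4$ that survives on shell for all couplings. We then show that no finite set of additional interactions absorbs the divergences: new four-point counterterms appear at infinitely many loop orders, also in the presence of scalars and spinors. Finally, we classify all actions of dimension at most four for the traceless fields. Such an action is renormalizable if and only if it has a ghost. A ghost-free action can be made renormalizable by scalars and spinors if and only if it describes the breaking $SU(n)\times SU(n)\to SU(n)$, which mal-YM never does.

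## 1. Introduction

This paper answers the main question left open in Wachowski's study [1, 2] of mal-YM. In that theory a $GL(n,\mathbb C)$ connection $\nabla_a$ and a Hermitian form $g_{\alpha\beta'}$ are independent fields. They describe $U(n)$ gluons and an adjoint multiplet of vector bosons of mass $M$. In the unitary gauge the massive propagator does not fall off. In the Feynman–'t Hooft gauge it does, but the Stückelberg field $h$ has vertices of every order. The hope expressed in [2] was that the broken gauge symmetry would make the resulting divergences cancel.

They do not cancel. In four dimensions, for $n\ge2$ and $M>0$, we establish the following.

**(I)** *On any Yang–Mills (YM) solution the one-loop divergence of mal-YM is given by (3.10). Its part of dimension eight is nonzero on shell for all couplings $e,\tilde e$. Additional scalars, spinors and Proca fields cannot cancel it.*

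**(II)** *Mal-YM requires infinitely many independent counterterms, with or without scalars and spinors. There are loop orders $1=L_1<L_2<\dots$, with $L_{r+1}\le 2L_r+1$, at which the highest pole contains a four-point operator of dimension $2L_r+6$ that is nonzero on shell.*

**(III)** *The most general action of dimension at most four for the traceless fields is renormalizable if and only if it contains $\operatorname{tr}(\nabla_aN_a)^2$, where $N_a$ is the YM-deviation vector. This term produces a ghost. Without it, infinitely many counterterms are needed, and scalars and spinors can cure this if and only if the action is that of the gauged $SU(n)\times SU(n)$ chiral model.*

The additional fields in these statements have interactions of dimension at most four. The precise assumptions are in Subsection 2.4.

Noncompact gauge theories with a dynamical internal metric go back to Cahill [3]. They were studied further in [4, 5], and the suspicion that such models cannot be both unitary and renormalizable is old; see also the review [6] of non-Abelian Stückelberg theories. We cite [4, 5] from memory and claim no priority for that qualitative expectation. It is supported by the theorem that tree unitarity requires a Higgs mechanism [7] (for recent treatments see [8]). However, growing tree amplitudes do not by themselves show that on-shell divergences fail to cancel, as the one-loop finiteness of pure gravity illustrates. Still less do they show that the list of counterterms is infinite. We are not aware of earlier derivations of (II) or (III).

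Several ingredients are borrowed. The effect of an anomalous magnetic moment on vector boson divergences, and its cure by a ghost, are due to Lee and Yang [9]. One-loop divergences of non-Abelian vector fields with local mass terms were studied in [10]. For higher loops we use the highest-pole equations [11, 12], a decoupling limit in the spirit of [13], and the forward positivity argument of Liao, Roosmale Nepveu and Shen [14]. The last argument assumes massless particles without cubic vertices. Mal-YM has masses, and its cubic vertices survive at high energy. We therefore obtain the first counterterm by direct calculation and then show that the cubic vertices drop out of the inductive step.

The paper is organized as follows. Section 2 introduces the general action. Section 3 derives (I), Section 4 derives (II), and Section 5 derives (III). Section 6 discusses the scope of the results. Appendix A lists the invariants of dimension four, and Appendix B checks the one-loop formula in a different gauge. We use dimensional regularization with $d=4-2\varepsilon$. Actions are Euclidean, and amplitudes are continued to Lorentzian signature.

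## 2. Action

### 2.1. Mal-YM and the compatible connection

In the normalization of [2], the YM-deviation vector is the Hermitian matrix $N_a\cong-\frac1{2\tilde e}g^{\beta\beta'}\nabla_ag_{\alpha\beta'}$. The curvature of $\nabla_a$ is $\tilde eG_{ab}-ieF_{ab}$, with Hermitian $G_{ab}$ and $F_{ab}$, and

$$\mathcal L_{\text{mal-YM}}=\tfrac14\operatorname{tr}\left(F_{ab}F_{ab}+G_{ab}G_{ab}+2M^2N_aN_a\right).\tag{2.1}$$

The connection $D_a=\nabla_a-\tilde eN_a$ annihilates $g_{\alpha\beta'}$. In an orthonormal frame, which is the unitary gauge, $D_a=\partial_a-ieA_a$ with Hermitian $A_a$. Put

$$[D_a,D_b]=-ief_{ab},\qquad n_{ab}=D_aN_b-D_bN_a,\qquad C_{ab}=i[N_a,N_b].$$

Expanding the curvature of $D_a+\tilde eN_a$ gives

$$F_{ab}=f_{ab}+\frac{\tilde e^2}{e}C_{ab},\qquad G_{ab}=n_{ab}.\tag{2.2}$$

The traces of $A_a$ and $N_a$ are thus free fields, and we take all matrices traceless. The derivations of (I) and (II) do not use this restriction. They apply equally to the $U(n)$ theory, where the traces may interact with matter.

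### 2.2. The general action of dimension four

Consider any polynomial invariant Lagrangian of dimension at most four, with positive kinetic terms for the transverse modes and a positive mass term. Appendix A shows that a linear field redefinition brings it, up to total derivatives, to the form

$$\begin{aligned}\mathcal L={}&\tfrac14\operatorname{tr}\left(F_{ab}F_{ab}+G_{ab}G_{ab}+i\vartheta\,G_{ab}{\star G}_{ab}+2M^2N_aN_a\right)\\&+\eta\operatorname{tr}(N_aN_a\,D_bN_b)+V(N)+\tfrac\zeta2\operatorname{tr}(D_aN_a)^2.\end{aligned}\tag{2.3}$$

Here ${\star G}_{ab}=\frac12\epsilon_{abcd}G_{cd}$, and

$$F_{ab}=f_{ab}+\lambda_1C_{ab},\qquad G_{ab}=n_{ab}+\lambda_2C_{ab},\qquad V=v_{IJ,KL}N^I_aN^J_aN^K_bN^L_b.\tag{2.4}$$

All couplings are real. The invariant color tensor $v$ is symmetric within each pair of indices and under exchange of the pairs. For $n=2$ the $\eta$ term vanishes identically, and we set $\eta=0$. Note also that $D_aN_a=\nabla_aN_a$.

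The decisive combination of couplings is

$$\kappa=1+\frac{\lambda_1}{e}+i\vartheta .\tag{2.5}$$

Mal-YM has $\lambda_1=\tilde e^2/e$ and $\lambda_2=\vartheta=\eta=V=\zeta=0$, so that $\kappa=1+\tilde e^2/e^2>1$. We set $\zeta=0$ until Subsection 5.3.

### 2.3. The Stückelberg field

Let $j$ be a commuting symbol subject to

$$ej^2+\lambda_2j+\lambda_1=0.\tag{2.6}$$

The field strength of the potential $A_a+jN_a$ is $f_{ab}+jn_{ab}-ej^2C_{ab}=F_{ab}+jG_{ab}$. We introduce $h$ by the substitution

$$A_a+jN_a\;\to\;\rho^{-1}(A_a+jB_a)\rho+\frac ie\,\rho^{-1}\partial_a\rho,\qquad \rho=\exp(iejh/M).\tag{2.7}$$

The right-hand side is a series of nested commutators, which (2.6) reduces to an expression linear in $j$. To first order in $B_a$ and $h$ it gives $N_a\to B_a-D_ah/M$. For mal-YM one may take $j=i\tilde e/e$, and (2.7) restores the $GL(n,\mathbb C)$ symmetry of [2].

Two properties will be needed. First, each term of (2.7) contains either one vector field or one derivative, but not both. Second, the field strength is merely conjugated by $\rho$. Hence *$F_{ab}$ and $G_{ab}$ contain no derivatives of $h$.*

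### 2.4. Matter

By *matter* we mean finitely many scalars and spinors with standard kinetic terms, in any anomaly-free representation. They may have any gauge-invariant interactions of dimension at most four with each other and with $A_a$ and $N_a$. We assume that they do not mix bilinearly with $N_a$, and we expand about a perturbatively stable vacuum in which they vanish. The scalar of [2] with a quartic potential, in its symmetric phase, is an example.

## 3. One-loop divergences

### 3.1. The Hessian in the Feynman–'t Hooft gauge

The Lagrangian (2.3) has no term linear in $N_a$. Every solution of $D_af_{ab}=0$, together with $N_a=0$, is therefore a solution of the full theory. On such a background the fluctuation of $A_a$ decouples and has the usual YM Hessian.

Let $\Phi_{ab}=-ie\operatorname{ad}f_{ab}$ be the commutator $[D_a,D_b]$ on adjoint fields, and write $\operatorname{Tr}$ for the adjoint trace. The YM Hessian

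$$\mathcal Y_{ab}=-D^2\delta_{ab}+D_aD_b-2\Phi_{ab}$$

satisfies $\mathcal Y_{ab}D_b=0$ on shell. Up to total derivatives,

$$\begin{gathered}\operatorname{tr}n_{ab}n_{ab}=2\operatorname{tr}N_a(\mathcal Y_{ab}+\Phi_{ab})N_b,\\ e\operatorname{tr}f_{ab}C_{ab}=\operatorname{tr}N_a\Phi_{ab}N_b,\qquad \operatorname{tr}n_{ab}{\star n}_{ab}=2\operatorname{tr}N_a{\star\Phi}_{ab}N_b .\end{gathered}\tag{3.1}$$

The part of (2.3) quadratic in $N_a$ is thus

$$\tfrac12\operatorname{tr}N_a\left(\mathcal Y_{ab}+M^2\delta_{ab}+X_{ab}\right)N_b,\qquad X_{ab}=\kappa\,\Phi^+_{ab}+\bar\kappa\,\Phi^-_{ab},\tag{3.2}$$

where $\Phi^\pm=\frac12(\Phi\pm\star\Phi)$. The field equation and the Bianchi identity give $D_aX_{ab}=0$ and $D_{[a}X_{bc]}=0$. We abbreviate

$$U_{ab}=X_{ab}-2\Phi_{ab},\quad Z_{ab}=X_{ac}X_{bc},\quad Z=Z_{aa},\quad \Theta_{ab}=Z_{(ab)}-\tfrac14\delta_{ab}Z.\tag{3.3}$$

Now substitute $N_a=B_a-D_ah/M$ and add the gauge-fixing term $\frac12\operatorname{tr}(D_aB_a-Mh)^2$. The higher terms of (2.7) multiply the field equations and can be dropped. Using $X_{ab}D_aD_b=\frac12X_{ab}\Phi_{ab}$, we obtain the Hessian acting on $(B_b,h)$:

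$$\mathbb H=-D^2+M^2+\begin{pmatrix}U_{ab}&-M^{-1}X_{ac}D_c\\-M^{-1}X_{bc}D_c&-\frac12M^{-2}X_{cd}\Phi_{cd}\end{pmatrix}.\tag{3.4}$$

The corresponding ghost operator is $-D^2+M^2$.

### 3.2. The divergent part

We use the standard formula [15]. If $\mathbb H=-(D_c+\mathsf v_c)^2+P$, and $W_{cd}$ is the curvature of $D_c+\mathsf v_c$, then

$$\tfrac12\ln\det\mathbb H\,\Big|^{\rm div}=-\frac1{32\pi^2\varepsilon}\int d^4x\;\operatorname{Sp}\left(\tfrac12P^2+\tfrac1{12}W_{cd}W_{cd}\right),\tag{3.5}$$

where $\operatorname{Sp}$ runs over all field components. For (3.4),

$$\mathsf v_c=\frac1{2M}\begin{pmatrix}0&X_{ac}\\X_{bc}&0\end{pmatrix},\qquad D_c\mathsf v_c=0,$$

and therefore

$$P=M^2+\begin{pmatrix}U_{ab}+\frac1{4M^2}Z_{ab}&0\\0&\frac1{4M^2}X_{cd}U_{cd}\end{pmatrix},$$

$$W_{cd}=\Phi_{cd}+\begin{pmatrix}\frac1{4M^2}(X_{ac}X_{bd}-X_{ad}X_{bc})&\frac1{2M}D_aX_{cd}\\[2pt] \frac1{2M}D_bX_{cd}&\frac1{4M^2}(Z_{cd}-Z_{dc})\end{pmatrix}.$$

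The off-diagonal blocks were simplified with $D_{[a}X_{cd]}=0$. Squaring and using cyclicity of the trace gives

$$\begin{aligned}\tfrac12\operatorname{Sp}P^2=\operatorname{Tr}\Big\{&\tfrac52M^4+\tfrac32X_{ab}\Phi_{ab}-2\Phi_{ab}\Phi_{ab}+\frac{U_{ab}Z_{ba}}{4M^2}\\&+\frac{Z_{ab}Z_{ba}+(X_{ab}U_{ab})^2}{32M^4}\Big\},\end{aligned}\tag{3.6}$$

$$\begin{aligned}\operatorname{Sp}W_{cd}W_{cd}=\operatorname{Tr}\Big\{&5\Phi_{ab}\Phi_{ab}+\frac{(D_aX_{cd})^2+4\Phi_{cd}Z_{cd}}{2M^2}\\&+\frac{2Z_{ab}Z_{ab}-Z_{ab}Z_{ba}-Z^2}{8M^4}\Big\}.\end{aligned}\tag{3.7}$$

The $M^{-2}$ term of (3.7) integrates to zero, because

$$\int\operatorname{Tr}(D_aX_{cd})^2=2\int\operatorname{Tr}D_aX_{cd}\,D_cX_{ad}=-2\int\operatorname{Tr}X_{cd}[\Phi_{ac},X_{ad}]=-4\int\operatorname{Tr}\Phi_{ac}Z_{ac}.$$

The terms quadratic in $Z_{ab}$ combine under the trace into

$$\tfrac1{48}(Z_{ab}Z_{ab}+Z_{ab}Z_{ba})-\tfrac1{96}Z^2=\tfrac1{24}\Theta_{ab}\Theta_{ab}.$$

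The massive ghosts add $-M^4-\frac16\Phi_{ab}\Phi_{ab}$ to the integrand of (3.5). The gluons with their ghosts add $-\frac{11}6\Phi_{ab}\Phi_{ab}$. Altogether,

$$\Gamma^{\rm div}=-\frac1{32\pi^2\varepsilon}\int d^4x\,\operatorname{Tr}b,\tag{3.8}$$

$$b=\tfrac32M^4-\tfrac{43}{12}\Phi_{ab}\Phi_{ab}+\tfrac32X_{ab}\Phi_{ab}+\frac{U_{ab}Z_{ba}}{4M^2}+\frac{(X_{ab}U_{ab})^2}{32M^4}+\frac{\Theta_{ab}\Theta_{ab}}{24M^4}.\tag{3.9}$$

For mal-YM put $e_\pm^2=\tilde e^2\pm e^2$, $\hat F_{ab}=\operatorname{ad}F_{ab}$, and $\hat T_{ab}=\frac12\{\hat F_{ac},\hat F_{bc}\}-\frac14\delta_{ab}\hat F_{cd}\hat F_{cd}$. Then

$$\boxed{\begin{aligned}b={}&\tfrac32M^4+\frac{25e^2-18\tilde e^2}{12}\hat F_{ab}\hat F_{ab}-\frac{ie_-^2e_+^4}{4e^3M^2}\hat F_{ab}\hat F_{bc}\hat F_{ca}\\&+\frac{e_+^4e_-^4}{32e^4M^4}(\hat F_{ab}\hat F_{ab})^2+\frac{e_+^8}{24e^4M^4}\hat T_{ab}\hat T_{ab}.\end{aligned}}\tag{3.10}$$

### 3.3. Abelian backgrounds

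Take $f_{ab}=\mathsf f_{ab}H$, where $\mathsf f_{ab}$ solves Maxwell's equations and $H\neq0$ is a constant traceless Hermitian matrix. Then $\operatorname{Tr}(\operatorname{ad}H)^4>0$. Put $I_\pm=\mathsf f^\pm_{ab}\mathsf f^\pm_{ab}$. We have $\mathsf f^\pm_{ac}\mathsf f^\pm_{bc}=\frac14\delta_{ab}I_\pm$, while $\mathsf f^+_{ac}\mathsf f^-_{bc}$ is symmetric and traceless, with square $\frac14I_+I_-$. The quartic part of $\operatorname{Tr}b$ becomes

$$\frac{e^4\operatorname{Tr}(\operatorname{ad}H)^4}{M^4}\left\{\frac{\left[\kappa(\kappa-2)I_++\bar\kappa(\bar\kappa-2)I_-\right]^2}{32}+\frac{|\kappa|^4}{24}I_+I_-\right\}.$$

The coefficient of $I_+I_-$ inside the braces is

$$\frac{|\kappa|^2}{48}\left(3|\kappa-2|^2+2|\kappa|^2\right),\tag{3.11}$$

which is strictly positive for $\kappa\ne0$.

Any superposition of plane waves of color $H$ is an exact solution. The tree amplitude of four such gluons therefore vanishes, and its correction by the counterterm is obtained by evaluating the counterterm on the superposition. The term $I_+I_-$ gives the helicity amplitude $\langle12\rangle^2[34]^2$, of modulus $s^2$. Hence *for $\kappa\ne0$, and in particular for mal-YM, the one-loop counterterm has a nonzero on-shell four-gluon amplitude that grows as the fourth power of the energy.*

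### 3.4. Additional fields

Matter fluctuations do not mix with the others on our backgrounds. They contribute only a constant and a multiple of $\operatorname{tr}f_{ab}f_{ab}$ to (3.8), so they leave (3.11) unchanged.

Now add Proca fields in any representation, with interactions of dimension at most four and no bilinear mixing. Choose a real basis for all massive vectors, with mass matrix $\mathsf M$. On an Abelian background their quadratic action has the form (3.2), with

$$\Phi_{ab}=\mathsf f_{ab}\mathsf T,\qquad X_{ab}=\mathsf f^+_{ab}\mathsf K+\mathsf f^-_{ab}\bar{\mathsf K}.$$

The charge matrix $\mathsf T$ is real and antisymmetric. The matrix $\mathsf K$ of dipole couplings is complex and antisymmetric. It commutes with $\mathsf T$ by gauge invariance, and it contains $-ie\kappa\operatorname{ad}H$ as a diagonal block.

The blocks of $\mathsf v_c$ become $\frac12X_{ac}\mathsf M^{-1}$ and $\frac12\mathsf M^{-1}X_{bc}$. The quartic terms of (3.6) and (3.7) keep their form, with $Z_{ab}/M^2$ replaced by $\mathsf M^{-1}Z_{ab}\mathsf M^{-1}$, and likewise for $X_{ab}U_{ab}/M^2$. The matrix $\mathsf Q=\mathsf M^{-1}\mathsf K(\mathsf K-2\mathsf T)\mathsf M^{-1}$ is symmetric, and $\bar{\mathsf K}=-\mathsf K^\dagger$. The coefficient of $I_+I_-$ is therefore

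$$\tfrac1{16}\operatorname{Tr}\mathsf Q\mathsf Q^\dagger+\tfrac1{96}\operatorname{Tr}\left(\mathsf M^{-1}\{\mathsf K,\mathsf K^\dagger\}\mathsf M^{-1}\right)^2,\tag{3.12}$$

where the trace now runs over all massive vectors. It is positive whenever $\mathsf K\ne0$. This completes the derivation of (I).

## 4. Higher loops

One could add the dimension-eight terms to the action and hope that the list of counterterms closes later. We now exclude this. Matter is allowed throughout this section.

### 4.1. Highest poles

Write the minimally subtracted bare action as $S+\sum_{L\ge1}\sum_{r\le L}\hbar^L\varepsilon^{-r}S_{L,r}$, and collect its highest poles in

$$S(\tau)=S+\sum_{L\ge1}\tau^LS_{L,L}.\tag{4.1}$$

Let $\mathcal M(\tau)=\sum_L\tau^L\mathcal M_L$ denote the physical $2\to2$ tree amplitudes computed from $S(\tau)$. Counterterms preserve gauge invariance up to local redefinitions, whether or not the theory is renormalizable by power counting [16]. The $\mathcal M_L$ thus depend neither on the gauge nor on the choice of fields. They are also unaffected by finite renormalizations, which carry a power of $\hbar$ without a pole.

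We call a theory *renormalizable* if, after local field redefinitions, its divergences can be absorbed into the coefficients of its free Lagrangian and of finitely many interaction monomials in the unitary gauge. The monomials may have any dimension, so this is weaker than the usual requirement.

The four-point tree amplitudes of such a bare action grow at most as a fixed power of the energy $E$. Consequently, *in a renormalizable theory the growth exponent of $\mathcal M_L$ is bounded uniformly in $L$.*

### 4.2. The limiting theory

Use (2.7) and the Feynman–'t Hooft gauge, in which all propagators have canonical falloff. A vertex with $m$ fields has operator dimension $\delta=m+\chi$, where $\chi$ is the number of derivatives plus half the number of spinors.

By Subsection 2.3, the first line of (2.3) has $\chi\le2$. Ghost vertices have $\chi\le1$. Matter terms have $\chi\le2$ as well. Indeed, a term with spinors contains at most one factor $D$ or $N$. A bosonic term with a scalar contains at most three such factors, and their number must be even. Finally, the $\eta$ term has $\chi\le4$ and $m\ge3$, while $V$ has $\chi\le4$ and $m\ge4$. All vertices therefore obey

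$$\delta-4\le\gamma\,(m-2),\qquad \gamma=\begin{cases}1,&\eta=0,\ V=0,\\2,&\eta=0,\ V\ne0,\\3,&\eta\ne0.\end{cases}\tag{4.2}$$

Let $S^*$ be the massless theory whose vertices are those that saturate (4.2). For $\gamma=2$ and $\gamma=3$ its only interaction is, respectively,

$$M^{-4}\,V(\partial h),\qquad -\eta M^{-3}\operatorname{tr}(\partial_ah\,\partial_ah\,\partial^2h).\tag{4.3}$$

For $\gamma=1$ it consists of all terms with $\chi=2$. Vector fields enter these terms only through their Abelian field strengths. The cubic vertices are of three types:

- **(a)** one $h$ and two field strengths, contracted directly or with $\epsilon_{abcd}$;
- **(b)** three scalars and two derivatives;
- **(c)** $\partial_ah$ times a vector or axial spinor current.

An $L$-loop graph with $m$ legs has $\sum_v(m_v-2)=m-2+2L$. Its counterterm is polynomial in momenta and propagator masses. Its operator dimension is at most $4+\sum_v(\delta_v-4)$, and hence

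$$\delta\le4+\gamma\,(m-2+2L).\tag{4.4}$$

Equality requires all vertices to belong to $S^*$ and all propagator masses to be dropped. So the terms of $S(\tau)$ that saturate (4.4) form exactly the highest-pole action $S^*(\tau)$ of the limiting theory. Its four-point tree amplitudes $\mathcal M^*_L$ are homogeneous in $E$, of the even degree

$$w_L=2\gamma(L+1).$$

We now use the Goldstone equivalence theorem [7, 17]. It expresses an amplitude with longitudinal bosons through the amplitude with $h$ in their place, up to a phase and an energy-independent factor $1+O(\tau)$. The remaining terms have $B$ legs contracted with vectors of size $O(M/E)$. With (4.4) this gives, at fixed angle,

$$\mathcal M_L=\mathcal M^*_L+O(E^{w_L-1}).\tag{4.5}$$

It remains to show that $\mathcal M^*_L\neq0$ for infinitely many $L$.

### 4.3. A normal form

The highest poles are determined by one-loop graphs [11, Eqs. (3.10), (3.11)]. If $\mathfrak b[S]/\varepsilon$ is the one-loop counterterm of an action $S$, these equations read

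$$\frac{dS^*(\tau)}{d\tau}=\mathfrak b[S^*(\tau)].\tag{4.6}$$

Thus $d\mathcal M^*/d\tau$ is the tree amplitude with one insertion of $\mathfrak b$. Under a local field redefinition, $\mathfrak b$ transforms covariantly up to terms that vanish on the field equations. We may therefore compute this amplitude in any convenient variables.

All interactions in $S^*(\tau)$ are built from scalars, spinors, Abelian field strengths and their derivatives. Such an operator has a vanishing on-shell vertex, for complex momenta, if and only if it is a sum of a total derivative and of terms proportional to the free field equations [18]. In that case a redefinition removes it. The redefinition preserves equality in (4.4), and produces only terms with more fields or with a higher power of $\tau$.

Quadratic counterterms have $\delta\ge6$ and vanish on shell. A cubic operator has an on-shell vertex of dimension $\delta-3$. A nonzero massless three-point amplitude has dimension equal to the modulus of the sum of the helicities, which is at most three. Hence all cubic operators with $\delta\ge7$ vanish on shell. These include every cubic counterterm and the cubic vertex in (4.3).

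Removing such terms order by order, we reach an action with three properties:

1. The propagators are the free ones.
2. The only cubic vertices are of types (a)–(c) and of order $\tau^0$. There are none for $\gamma=2,3$.
3. For $L\ge1$, the quartic vertex $Q_L$ of order $\tau^L$ has on-shell value $\mathcal M^*_L$, and $Q_L=0$ whenever $\mathcal M^*_L=0$.

### 4.4. The inductive step

Suppose that $\mathcal M^*_p\ne0$ for some $p\ge1$, and that $\mathcal M^*_L=0$ for $p<L\le2p$. We compute $\mathcal M^*_{2p+1}$ from the coefficient of $\tau^{2p}$ in (4.6).

A connected one-loop graph with four legs has $\sum_v(m_v-2)=4$. Its vertex valences are therefore

$$(3,3,3,3),\quad(4,3,3),\quad(6),\quad(5,3),\quad(4,4).$$

The first class is of order $\tau^0$. The second would need $Q_{2p}$, which is zero. A loop that closes on a single vertex has no pole in a massless theory, and this removes the third class. In the last two classes only bubbles remain.

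For a polynomial numerator $\mathcal N$, Feynman parametrization gives the ultraviolet pole of a bubble:

$$\int\frac{d^d\ell}{(2\pi)^d}\frac{\mathcal N(\ell)}{\ell^2(q-\ell)^2}\bigg|^{\rm UV}=\frac1{16\pi^2\varepsilon}\int_0^1dx\sum_{r\ge0}\frac{[-x(1-x)q^2]^r}{4^r(r!)^2}\big[(\partial_\ell^2)^r\mathcal N\big](xq).\tag{4.7}$$

If $q^2=0$, only $r=0$ contributes. Both internal momenta are then proportional to $q$.

In a $(5,3)$ bubble, $q$ is the null momentum of the external leg at the cubic vertex. By (4.7), all three momenta at that vertex may be taken proportional to $q$. Each type of vertex then vanishes.

- In type (a), both field strengths have the form $q\wedge\xi$ with $q\cdot\xi=0$. For an external leg this is transversality. For an internal line it holds because the other end is also a field strength, so that $\xi_b=J_{bc}q_c$ with antisymmetric $J$. Both contractions of two such forms are zero.
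- Type (b) is proportional to $q^2$.
- In type (c), the matrix $q_a\gamma_a$ multiplies either an external spinor of momentum $q$ or a propagator numerator proportional to $q_a\gamma_a$.

Thus *the cubic vertices do not contribute at this order.*

In a $(4,4)$ bubble, the orders of the two vertices add up to $2p$. By assumption neither exceeds $p$, so both vertices are $Q_p$. Let $R_s/\varepsilon$, $R_t/\varepsilon$ and $R_u/\varepsilon$ be the poles of these bubbles in the three channels. Then

$$(2p+1)\,\mathcal M^*_{2p+1}=-(R_s+R_t+R_u).\tag{4.8}$$

The argument of [14] now applies. Consider elastic scattering $12\to12$ in the forward direction.

In the $t$ channel $q=0$, so by (4.7) both internal momenta may be set to zero. A spinor line or a field-strength line then has a vanishing numerator. If both lines are scalar, each vertex becomes a Lorentz invariant of positive degree built from the spinors of a single null momentum, and it vanishes too. Hence $R_t=0$.

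The $s$-channel bubble is a polynomial times $(-s)^{-\varepsilon}/\varepsilon$, so its absorptive part is $\pi R_s$. The vertex $Q_p$ is Hermitian, since it comes from the counterterms of a Hermitian action. The cutting rule gives

$$R_s=\frac1{2\pi}\sum_{3,4}\int d\Pi_{34}\,\big|\mathcal M^*_p(12\to34)\big|^2=\sigma_{12}\,s^{w_p},\qquad\sigma_{12}\ge0,\tag{4.9}$$

where $d\Pi_{34}$ is the two-particle phase space. Forward crossing, which holds for any spin [19], gives $R_u=\sigma_{1\bar2}\,u^{w_p}$ with $\sigma_{1\bar2}\ge0$. Since $u=-s$ and $w_p$ is even,

$$\mathcal M^*_{2p+1}(12\to12)\big|_{t=0}=-\frac{\sigma_{12}+\sigma_{1\bar2}}{2p+1}\,s^{w_p}.\tag{4.10}$$

Because $\mathcal M^*_p\ne0$, some $\sigma_{12}$ is strictly positive. Hence $\mathcal M^*_{2p+1}\ne0$.

We conclude that *if $\mathcal M^*_p\ne0$ with $p\ge1$, then $\mathcal M^*_L\ne0$ for some $p<L\le2p+1$.* The same argument works for $p=0$ when the normal form has no cubic vertices. In that case $\mathcal M^*_0\ne0$ implies $\mathcal M^*_1\ne0$.

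### 4.5. Application to mal-YM

Mal-YM has $\gamma=1$, and so $w_1=4$. By Subsections 3.3 and 3.4, $\mathcal M_1$ contains a four-gluon amplitude that grows exactly as $E^4$, whatever the matter content. Equation (4.5) then gives $\mathcal M^*_1\ne0$.

Induction produces a sequence $1=L_1<L_2<\dots$ with $L_{r+1}\le2L_r+1$ and $\mathcal M^*_{L_r}\ne0$. The amplitude $\mathcal M_{L_r}$ grows as $E^{2L_r+2}$, and the corresponding quartic operator has dimension $2L_r+6$. These exponents are unbounded, so *mal-YM is not renormalizable even in the weak sense of Subsection 4.1.* This proves (II).

## 5. Other actions of dimension four

### 5.1. Ghost-free actions

Section 4 applies to every action (2.3) with $\zeta=0$, once $\mathcal M^*_1\ne0$ is known. There are four cases.

*Case $\eta\ne0$.* Here $n\ge3$. Give all four $h$ legs the color $H$. The exchange graphs built from (4.3) yield

$$\mathcal M^*_0\propto\frac{\eta^2}{M^6}\,(s^3+t^3+u^3)\sum_I\big(\operatorname{tr}H^2T_I\big)^2,$$

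where $T_I$ is an orthonormal basis of traceless Hermitian matrices. We can choose $H$ so that $H^2$ is not proportional to the identity, and $s^3+t^3+u^3=3stu$. Thus $\mathcal M^*_0\ne0$. The normal form has no cubic vertices, so $\mathcal M^*_1\ne0$.

*Case $\eta=0$, $V\ne0$.* Now (4.3) gives

$$\mathcal M^*_0\propto M^{-4}\left(v_{IJ,KL}\,s^2+v_{IK,JL}\,t^2+v_{IL,JK}\,u^2\right).$$

The polynomials $s^2$, $t^2$ and $(s+t)^2$ are linearly independent, so $\mathcal M^*_0\ne0$. Again $\mathcal M^*_1\ne0$.

*Case $\eta=V=0$, $\kappa\ne0$.* Here $\gamma=1$, and $\mathcal M^*_1\ne0$ follows from (3.11).

These three arguments hold with arbitrary matter.

*Case $\eta=V=\kappa=0$.* Now $\vartheta=0$ and $\lambda_1=-e$, so (2.6) has real roots with $j_1j_2=-1$. The potentials $A^{(i)}_a=A_a+j_iN_a$ have field strengths $F^{(i)}_{ab}=F_{ab}+j_iG_{ab}$. The vectors $(1,j_1)$ and $(1,j_2)$ are orthogonal, which gives

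$$\operatorname{tr}(F_{ab}F_{ab}+G_{ab}G_{ab})=\sum_{i=1,2}\frac{\operatorname{tr}F^{(i)}_{ab}F^{(i)}_{ab}}{1+j_i^2}.$$

This expression is unchanged by (2.7). The mass term becomes

$$\begin{gathered}v_0^2\operatorname{tr}(\mathcal D_a\Sigma)^\dagger\mathcal D_a\Sigma,\qquad \mathcal D_a\Sigma=\partial_a\Sigma-ieA^{(1)}_a\Sigma+ie\Sigma A^{(2)}_a,\\ \Sigma=\exp\frac{ie(j_1-j_2)h}{M},\qquad v_0^2=\frac{M^2}{2e^2(j_1-j_2)^2},\end{gathered}\tag{5.1}$$

where now $A^{(i)}_a=A_a+j_iB_a$. This is the gauged $SU(n)\times SU(n)$ chiral model.

Without matter, its limiting theory consists of free vectors and the principal chiral model. There are no cubic vertices, and the quartic vertex is proportional to $\operatorname{tr}[h,\partial_ah]^2$. Inside an $SU(2)$ subgroup it gives the familiar pion amplitude $\mathcal M^*_0(h^1h^1\to h^2h^2)\propto s/v_0^2$. Hence $\mathcal M^*_1\ne0$ once more.

Thus *every action (2.3) with $\zeta=0$ needs infinitely many counterterms, and matter cannot change this unless $\eta=V=\kappa=0$.*

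### 5.2. The Higgs completion

In the exceptional case matter does help. Replace $v_0\Sigma$ in (5.1) by an unconstrained complex matrix $\varphi$, with a potential proportional to $\operatorname{tr}(\varphi^\dagger\varphi-v_0^2)^2$. The result is an ordinary Higgs model, which is unitary and renormalizable [20]. For $n=3$ it is a version of the renormalizable coloron model [21].

In its unitary gauge, the traceless anti-Hermitian part of $\varphi-v_0$ is removed. What remains is (2.3), coupled to $n^2+1$ real scalars by terms of dimension at most four, with no bilinear mixing. So the condition $\eta=V=\kappa=0$ is also sufficient.

For the action (2.1) this condition would require $\tilde e^2=-e^2$. That sign change turns $\mathfrak{sl}(n,\mathbb C)$ into the compact algebra $\mathfrak{su}(n)\oplus\mathfrak{su}(n)$.

### 5.3. The term $(D_aN_a)^2$

Finally, let $\zeta\ne0$ and stay in the unitary gauge. As in [9], the propagator of $N_a$ is

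$$\frac{\delta_{ab}-k_ak_b/k^2}{k^2+M^2}+\frac{k_ak_b/k^2}{\zeta k^2+M^2}=\frac{\delta_{ab}+k_ak_b/M^2}{k^2+M^2}-\frac{k_ak_b/M^2}{k^2+M^2/\zeta}.\tag{5.2}$$

The left-hand side falls off as $k^{-2}$, and all vertices have dimension four. The counterterms are therefore gauge-invariant polynomials of dimension at most four. By Appendix A they are all contained in (2.3), up to a linear redefinition of the fields. So the theory is renormalizable.

The right-hand side of (5.2) shows the cost. There is an adjoint scalar of squared mass $M^2/\zeta$ with negative residue, that is, a ghost. This completes the derivation of (III).

## 6. Conclusion

The cancellation hoped for in [2] does not occur. It already fails at one loop, and the reason is visible in (3.2). The massive bosons of mal-YM have gyromagnetic ratio $2-\kappa=1-\tilde e^2/e^2$, whereas the $F^4$ divergence vanishes only when this ratio is 2. Once that divergence is present, unitarity forces infinitely many further counterterms. Within actions of dimension four, with scalar and spinor matter, the only remedies are a ghost or the passage to a compact group with Higgs fields.

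Mal-YM can still be used as an effective theory. The terms of dimension six and eight in (3.10) are suppressed by powers of $M$, in agreement with the classical limit $M\to\infty$ of [2].

Our results are perturbative, and they have the following limits. Formula (3.10) covers backgrounds with $N_a=0$. We have shown that new counterterms occur at infinitely many loop orders, but not that they occur at every order. The classification (III) concerns the traceless fields with scalar and spinor matter. For additional vector fields we have proved only the one-loop statement (3.12).

## Appendix A. Invariants of dimension four

In an orthonormal frame, an invariant of $\nabla_a$ and $g_{\alpha\beta'}$ becomes an $SU(n)$-invariant expression in $N_a$, $D_a$ and $f_{ab}$. Terms of odd dimension carry an odd number of vector indices and cannot be scalars. The only term of dimension two is $\operatorname{tr}N_aN_a$. The terms of dimension four are as follows.

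1. *At most one $N$.* These are $\operatorname{tr}f_{ab}f_{ab}$ and $\operatorname{tr}f_{ab}n_{ab}$. Their duals are total derivatives.

2. *Two $N$'s.* These are $\operatorname{tr}n_{ab}n_{ab}$, $\operatorname{tr}(D_aN_a)^2$, $\operatorname{tr}f_{ab}C_{ab}$ and $\operatorname{tr}n_{ab}{\star n}_{ab}$. The remaining contractions, $\operatorname{tr}D_aN_bD_bN_a$ and $\operatorname{tr}{\star f}_{ab}C_{ab}$, reduce to these by parts, as in (3.1).

3. *Three $N$'s.* The invariant color tensors of rank three are the antisymmetric and the symmetric one. The first gives $\operatorname{tr}n_{ab}C_{ab}$ and its dual, which is the total derivative of $\operatorname{tr}N\wedge N\wedge N$. The second gives $\operatorname{tr}N_aN_aD_bN_b$ and $\operatorname{tr}N_bD_b(N_aN_a)$, which are related by parts.

4. *Four $N$'s.* Contractions without $\epsilon_{abcd}$ give $V$. A contraction with $\epsilon_{abcd}$ would need an invariant four-form on $\mathfrak{su}(n)$. There is none, since $H^4(SU(n),\mathbb R)=0$.

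Under the shift $A_a\to A_a+xN_a$ we have $f_{ab}\to f_{ab}+xn_{ab}-ex^2C_{ab}$ and $n_{ab}\to n_{ab}-2exC_{ab}$, while $D_aN_a$ is unchanged. A suitable $x$ removes $\operatorname{tr}f_{ab}n_{ab}$, and rescalings normalize the kinetic terms. We then complete the squares with $\operatorname{tr}f_{ab}C_{ab}$ and $\operatorname{tr}n_{ab}C_{ab}$, which only changes $V$. This gives (2.3).

## Appendix B. A check in the unitary gauge

We rederive (3.9) for real $\kappa$ and a constant Abelian field, without introducing $h$. Consider one complex component of $N_a$, on which $\Phi_{12}=-ib_1$ and $\Phi_{34}=-ib_2$ with $b_i>0$. The operator in (3.2) is $K_{ab}+D_aD_b$, where $K=-D^2+M^2+(\kappa-2)\Phi$. Its determinant is

$$\det K\,\det\left(1+D_aK^{-1}_{ab}D_b\right).$$

Let $\nu_1=-D_1^2-D_2^2$, $\nu_2=-D_3^2-D_4^2$ and $z=\nu_1+\nu_2+M^2$. Let $\Pi^{i\pm}$ project on the eigenvalue $\pm b_i$ of the matrix $\Phi_{ab}$. Then

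$$(K-\kappa\Phi)_{ab}D_b=D_az,\qquad -D_a\Pi^{i\pm}_{ab}D_b=\tfrac12(\nu_i\pm b_i),$$

and therefore

$$1+D_aK^{-1}_{ab}D_b=1-\sum_{i,\pm}\frac{\nu_i\pm b_i}{2(z\pm\kappa b_i)}=\frac{M^2}{z}(1+y),\qquad y=\frac\kappa{M^2}\sum_i\frac{b_i^2(z-\kappa\nu_i)}{z^2-\kappa^2b_i^2}.$$

Since $y=O(1/z)$, the sum of $\ln(1+y)$ over Landau levels differs by a finite amount from the integral with measure $d\nu_1d\nu_2/16\pi^2$ per unit volume. Put $\nu_1=xr$ and $\nu_2=(1-x)r$. The logarithmic divergence comes from the coefficient of $r^{-2}$, averaged over $0\le x\le1$. With $\int dr/r\to1/\varepsilon$, its contribution to $b$ is

$$\kappa(1-\kappa)(b_1^2+b_2^2)+\frac{\kappa^2(\kappa-2)^2}{8M^4}(b_1^2+b_2^2)^2+\frac{\kappa^4}{24M^4}(b_1^2-b_2^2)^2.$$

By (3.5), the factor $\det K/\det z$ contributes

$$\tfrac32M^4+\left[\tfrac14-\tfrac12(\kappa-2)^2\right]\Phi_{ab}\Phi_{ab}.$$

On this background $\Phi_{ab}\Phi_{ab}=-2(b_1^2+b_2^2)$, $\Theta_{ab}\Theta_{ab}=\kappa^4(b_1^2-b_2^2)^2$ and $U_{ab}Z_{ba}=0$. Adding the gluon term $-\frac{11}6\Phi_{ab}\Phi_{ab}$ reproduces (3.9).
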